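# Closed-form Clebsch–Gordan coefficients for $E_6$ model building: the multiplicity-free series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for the normalized Clebsch–Gordan coefficients of the $E_6$ products of $(n00000)$ with $(m'000m0)$, $(0m0000)$, $(000m00)$ and $(00000m)$, valid for all Dynkin labels and every irreducible component. Up to conjugation, these are all the series that stay multiplicity free when the non-zero labels of both factors vary freely. Their members include $\mathbf{27}\otimes\overline{\mathbf{27}}$ and the products of the $\mathbf{27}$ with the 78- and 351-dimensional representations. Each highest weight state is known to be a monomial in at most eight basic states, and we prove that its norm is an explicit ratio of factorials. As an application we obtain couplings induced by an $SO(10)$ singlet expectation value.

## 1 Introduction

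A unified theory makes predictions because one invariant operator contains many low energy interactions, with relative strengths fixed by Clebsch–Gordan coefficients (CGCs). In $E_6$ [1, 2] a fermion generation fits into the $\mathbf{27}$. Symmetry breaking calls for larger irreducible representations (irreps), whose products contain highly degenerate weights.

The CGCs of $E_6$ have mostly been found one product at a time. Koh, Patera and Rousseau treated $\mathbf{27}\otimes\mathbf{27}$ [3]. Anderson and Blažek treated $\mathbf{27}\otimes\overline{\mathbf{27}}$ [4], $\mathbf{78}\otimes\mathbf{78}$ [5], and five products of the $\mathbf{27}$ with larger irreps [6]. Computer packages handle further individual cases [7], and Zhou has recently given polynomial realizations of all irreps [8]. Extremal projectors and determinant formulas [9] apply to any product, but leave sums over states or multiplicities to be evaluated.

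For $SU(2)$, van der Waerden's method gives one formula for all products. One multiplies powers of a few basic couplings and computes the norm of the result. The method extends to $SU(3)$ [10]. For $E_6$ the basic couplings are known [11], and the difficulty is the norm. The closest results we know come from Hermitian symmetric spaces. The formulas of Peng, Zhang and Nakahama [12] give the analytically continued counterpart of $(n00000)\otimes(m00000)$. Zhang's work on the Berezin transform [13] is closely tied to $(n00000)\otimes(0000m0)$. We claim no priority for these two subseries, in which each factor is built from the $\mathbf{27}$ alone or the $\overline{\mathbf{27}}$ alone.

In this paper we compute the norm for every multiplicity-free series of $E_6$. To our knowledge the result is new for the series built on the $\mathbf{78}$, $\mathbf{351}$, $\overline{\mathbf{351}}$ and $\mathbf{650}$.

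Several ideas in the derivation are borrowed. We write the norm as an integral of Bernstein–Reznikov type [14] and use the little Weyl group of a spherical variety [15]. The reduction to rank one, and the form of the answer, have a $p$-adic model in the work of Sakellaridis [16]. Knop [15] determined coefficients of difference operators from their symmetry and zeros, and we argue similarly.

Section 2 sets up the formalism. Section 3 gives the CGCs and their derivation. Section 4 applies them to cubic operators.

## 2 Mathematical Preliminaries

We number the simple roots as in [2, 4]: $\alpha_1,\dots,\alpha_5$ form a chain, $\alpha_6$ is attached to $\alpha_3$, and $\langle\alpha_i,\alpha_i\rangle=2$. The fundamental weights are $\omega_i$ and their sum is $\rho$. The irrep $V(\lambda)$ has a unit highest weight state $v_\lambda$. We write $z!=\Gamma(z+1)$, and $(z)_j$ for the rising factorial.

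We study $V(n\omega_1)\otimes V(\lambda)$ in the four series

$$
\text{I: }\lambda=(m'000m0),\quad \text{II: }\lambda=(0m0000),\quad \text{III: }\lambda=(000m00),\quad \text{IV: }\lambda=(00000m). \tag{1}
$$

The list is complete in the following sense [17]. Choose a non-empty set of nodes for each factor, and let the labels on those nodes be arbitrary. All the resulting products are multiplicity free exactly when, up to conjugation and exchange of the factors, they lie in one of the series (1).

**Products of states.** Let $G$ be the complex group and $K$ its compact form. We identify a state $\psi$ of the product with the function

$$
\psi(g,g')=\langle v_{n\omega_1}\otimes v_\lambda\,|\,(g\otimes g')\psi\rangle
$$

on $G\times G$. Schur orthogonality gives

$$
\Vert\psi\Vert^2=\dim V(n\omega_1)\,\dim V(\lambda)\int_{K\times K}|\psi|^2 . \tag{2}
$$

Multiplying two such functions amounts to tensoring the states and projecting each factor onto its highest irrep. The states of one series thus form a ring $R$, on which the generators of either factor act as derivations.

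By the Borel–Weil theorem, $R$ consists of the sections of the line bundles on a product $X$ of two flag manifolds. It is also the coordinate ring of the closure $Y$ of the $G\times G$ orbit of the fundamental highest weight covectors that occur in the series. The points of $Y$ where none of these covectors vanishes form the orbit itself, so they are smooth.

We use the following result of Littelmann and Ponomareva [11]. Up to scale, the highest weight states in $R$ are exactly the monomials

$$
\psi^k=\psi_p^{\,p}\,\psi_q^{\,q}\,\psi_a^{\,a}\cdots,\qquad k=(p,q,a,\dots), \tag{3}
$$

in the basic states of table 1, and these monomials are linearly independent. Each basic state is labeled by the letter used for its exponent. The labels $n,\lambda$ and the highest weight $\nu$ of (3) are sums of those of its factors.

**Table 1.** Basic states. An entry lists the degrees, the highest weight, and the squared norm. The degrees are $(n,m',m)$ in series I and $(n,m)$ otherwise. The norms follow from section 3.

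| | I | II | III | IV |
|---|---|---|---|---|
| $\psi_p$ | $(1,0,0);\ \omega_1;\ 1$ | $(1,0);\ \omega_1;\ 1$ | $(1,0);\ \omega_1;\ 1$ | $(1,0);\ \omega_1;\ 1$ |
| $\psi_q$ | $(0,1,0);\ \omega_1;\ 1$ | $(0,1);\ \omega_2;\ 1$ | $(0,1);\ \omega_4;\ 1$ | $(0,1);\ \omega_6;\ 1$ |
| $\psi_r$ | $(0,0,1);\ \omega_5;\ 1$ | | | |
| $\psi_a$ | $(1,1,0);\ \omega_2;\ 2$ | $(1,1);\ \omega_3;\ 3$ | $(1,1);\ \omega_5+\omega_6;\ 5$ | $(1,1);\ \omega_4;\ 5$ |
| $\psi_b$ | $(1,1,0);\ \omega_5;\ 10$ | $(1,1);\ \omega_1+\omega_5;\ 9$ | $(1,1);\ \omega_2;\ 25/2$ | $(1,1);\ \omega_1;\ 52/3$ |
| $\psi_c$ | $(1,0,1);\ \omega_6;\ 6$ | $(1,1);\ \omega_6;\ 45/2$ | $(1,1);\ \omega_5;\ 26$ | $(2,1);\ \omega_2;\ 16$ |
| $\psi_d$ | $(1,0,1);\ 0;\ 27$ | $(2,1);\ \omega_2+\omega_5;\ 48/5$ | $(2,1);\ \omega_3;\ 84/5$ | |
| $\psi_e$ | $(1,1,1);\ \omega_4;\ 50/3$ | $(2,1);\ \omega_4;\ 45$ | $(2,1);\ \omega_6;\ 72$ | |

For example, in $\mathbf{27}\otimes\overline{\mathbf{27}}$ the highest weight states of the $\mathbf{650}$, $\mathbf{78}$ and $\mathbf 1$ are $\psi_p\psi_r$, $\psi_c$ and $\psi_d$.

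**Contractions.** The simple roots occurring in a vector $\sigma_j$ of table 2 generate a subgroup $SU(\ell+1)$. Except in the last row, just two basic states $\psi_x,\psi_y$ transform under this subgroup. They are the highest components $v_1$ and $w^{\ell+1}$ of a fundamental multiplet $v$ and a conjugate multiplet $w$. We set
$$[x,y]=v\cdot w=\sum_i v_iw^i.$$
In the last row only $\psi_a$ transforms. It is the component $v_{12}$ of an $SU(4)$ sextet, and $[a,a]$ denotes the Pfaffian of $v$.

A contraction is annihilated by all raising operators. It is therefore a multiple of the monomial with the same degrees and weight, which is shown in the table. The last column is $H_j=\langle\nu+\rho,\sigma_j^\vee\rangle$, where $\sigma^\vee=2\sigma/\langle\sigma,\sigma\rangle$.

**Table 2.** Contractions. Entries in braces apply to series III.

| Series | $j$ | $\sigma_j$ | Relation | $H_j$ |
|---|---|---|---|---|
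| I | 1 | $\alpha_2+\alpha_3+\alpha_6$ | $[a,c]=\psi_p\psi_e$ | $a+c+3$ |
| | 2 | $\alpha_1$ | $[p,q]=\psi_a$ | $p+q+1$ |
| | 3 | $\alpha_2+\alpha_3+\alpha_4$ | $[a,e]=\psi_q\psi_b\psi_c$ | $a+e+3$ |
| | 4 | $\alpha_5$ | $[r,b]=\psi_e$ | $r+b+1$ |
| | 5 | $\alpha_3+\alpha_4+\alpha_6$ | $[c,e]=\psi_r\psi_a\psi_d$ | $c+e+3$ |
| II {III} | 1 | $\alpha_5\ \{\alpha_2+\alpha_3\}$ | $[b,d]=\psi_p\psi_q\psi_e$ | $b+d+1\ \{b+d+2\}$ |
| | 2 | $\alpha_3+\alpha_4\ \{\alpha_6\}$ | $[a,e]=\psi_c\psi_d$ | $a+e+2\ \{a+e+1\}$ |
| | 3 | $\alpha_2\ \{\alpha_3+\alpha_4\}$ | $[q,d]=\psi_a\psi_b$ | $q+d+1\ \{q+d+2\}$ |
| | 4 | $\alpha_3+\alpha_6\ \{\alpha_5\}$ | $[a,c]=\psi_q\psi_e$ | $a+c+2\ \{a+c+1\}$ |
| | 5 | $\alpha_1\ \{\alpha_1+\alpha_2\}$ | $[p,b]=\psi_d$ | $p+b+1\ \{p+b+2\}$ |
| IV | 1 | $\alpha_1$ | $[p,b]=\psi_c$ | $p+b+1$ |
| | 2 | $\alpha_2+\alpha_3+\alpha_6$ | $[q,c]=\psi_a\psi_b$ | $q+c+3$ |
| | 3 | $\alpha_3+2\alpha_4+\alpha_5$ | $[a,a]=\psi_q\psi_c$ | $a+2$ |

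We must show that no contraction vanishes. Let $F$ be the product of the basic states that are singlets of $SU(\ell+1)$. All its degrees are positive, so the open set $Y_F\subset Y$ where $F\ne0$ is smooth. Let $U$ be the unipotent radical of the parabolic subgroup preserving the line of $F$. The local structure theorem [18] states that $Y_F\cong U\times S$, where $S$ is affine with coordinate ring $R[1/F]^U$. Hence $S$ is smooth.

By table 1, the semisimple part of the Levi subgroup is $SL(\ell+1)$, possibly times $SL(2)$ factors that fix all basic states. The ring of $S$ is therefore spanned by the $SL(\ell+1)$ multiplets of the monomials (3), with negative exponents allowed for the factors of $F$.

Suppose $v\cdot w=0$. The ring of $S$ is then a quotient of the ring of Laurent polynomials in those factors with coefficients in $\mathbb C[v,w]/(v\cdot w)$. The highest weight vectors of the latter ring are spanned by the same monomials, which are independent in $R[1/F]$. The quotient map thus has no kernel. This is impossible, because the cone $v\cdot w=0$ is singular at the origin. The same argument applies to the cone $\mathrm{Pf}\,v=0$.

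Let $\delta_j$ be the exponent vector of the right side of relation $j$ minus that of the two contracted states. It leaves $n,\lambda$ unchanged and lowers $\nu$ by $\sigma_j$. After the coordinates $p,q,r$ are deleted, the $\delta_j$ form a square matrix of determinant $\pm1$. They are therefore a basis of the integer vectors that preserve $n,\lambda$. In particular, we can keep $\psi_p,\psi_q,\psi_r$ of unit norm and scale the other basic states so that table 2 holds as written. We adopt this scaling.

The $\sigma_j$ are the simple roots of a root system $\Phi$, of type $A_5$, $D_5$, $D_5$, $C_3$ in the four series. Its Weyl group $W$ acts on exponents by

$$
s_j(k)=k+H_j(k)\,\delta_j . \tag{4}
$$

This map fixes $n,\lambda$ and reflects $\nu+\rho$ in $\sigma_j$.

**Two averages.** Put $H=x+y+\ell$ and $t=1-|v\cdot w|^2/(|v|^2|w|^2)$. For $\mathrm{Re}\,x,\mathrm{Re}\,y>0$ and $v\cdot w\neq0$,

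$$
\int_{SU(\ell+1)}|(gv)_1|^{2x}\,|(gw)^{\ell+1}|^{2y}\,dg=\frac{x!\,y!\,\ell!}{H!}\,A(x,y), \tag{5}
$$

$$
A(x,y)=|v|^{2x}|w|^{2y}\,{}_2F_1(-x,-y;\ell;t).
$$

To prove this, first take $x,y$ to be integers, with $\bar w=e_1$ and $v=\sqrt{1-t}\,e_1+\sqrt t\,e_2$. Fix the first row $\xi$ of $g$. Averaging over the last row gives $y!\,(1-|\xi_1|^2)^y/(\ell)_y$. Binomial expansion and the beta integral then give

$$
\frac{x!\,y!\,\ell!}{H!}\sum_i\binom xi(1-t)^{x-i}\,t^i\,\frac{(y+\ell)_i}{(\ell)_i},
$$

which equals (5) by Pfaff's transformation.

For complex exponents we use the average over unit vectors $\zeta\in\mathbb C^\ell$,

$$
{}_2F_1(-x,-y;\ell;t)=\int(1+\sqrt t\,\zeta_1)^x(1+\sqrt t\,\bar\zeta_1)^y\,d\zeta , \tag{6}
$$

which follows by expanding in $t$. It shows that the exponential type in the imaginary directions is at most $\pi/2$. The prefactor in (5) is the average of $|\xi_1|^{2x}|\xi_2|^{2y}$, so it is bounded. Carlson's theorem, applied to each variable, completes the proof.

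Euler's transformation of ${}_2F_1$ now reads

$$
A(x,y)=|v\cdot w|^{2H}A(x-H,\,y-H). \tag{7}
$$

For the sextet, take $v=\sqrt\kappa\,e_1\wedge e_2+\sqrt{\kappa'}\,e_3\wedge e_4$. Averaging over the second row of $g$, and then the first, gives

$$
\int_{SU(4)}|(gv)_{12}|^{2a}dg=\frac{12\,a!}{(a+2)!}A(a),\qquad A(a)=\int_0^1\tau(1-\tau)\,[\kappa\tau+\kappa'(1-\tau)]^a\,d\tau . \tag{8}
$$

The substitution $\tau=\kappa'\tau'/[\kappa(1-\tau')+\kappa'\tau']$ yields

$$
A(a)=|\mathrm{Pf}\,v|^{2(a+2)}A(-a-4). \tag{9}
$$

## 3 Clebsch–Gordan coefficients for $(n00000)\otimes V(\lambda)$

Table 3 lists two sets $\Theta$ and $\mathcal H$ of affine functions of $k$. Multiple subscripts denote sums, so that $H_{1223}=H_1+2H_2+H_3$. Let $k_0$ be the exponent vector of the highest irrep in the product containing $\psi^k$. Thus $k_0$ has $(p,q,r)=(n,m',m)$ in series I, $(p,q)=(n,m)$ in the other series, and all remaining entries zero.

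Our main result is that, in all four series and for every $k$,

$$
\boxed{\;N(k)\equiv\Vert\psi^k\Vert^2=\frac{M(k)}{M(k_0)},\qquad M(k)=\frac{\prod_{\theta\in\Theta}\theta(k)!}{\prod_{h\in\mathcal H}h(k)!}\;} \tag{10}
$$

**Table 3.** Arguments of the factorials in (10).

| Series | $\Theta$ | Subscripts of the $H$'s in $\mathcal H$ |
|---|---|---|
| I | $p,\ p+H_1,\ q,\ q+H_3,\ q+H_{34},\ q+H_{345},$ | 1, 2, 3, 4, 5, |
| | $r,\ r+H_5,\ b,\ b+H_3,\ b+H_{23},\ b+H_{123},$ | 12, 23, 34, 45, |
| | $d,\ d+H_5,\ d+H_{45},\ d+H_{345},\ d+H_{2345},\ d+H_{12345},$ | 123, 234, 345, |
| | $c,\ e,\ e+H_4,\ a,\ a+H_2,\ a+H_5,$ | 1234, 2345, |
| | $a+H_{25},\ a+H_{45},\ a+H_{245},\ a+H_{2345}$ | 12345 |
| II, III | $d,\ d+H_2,\ p,\ p+H_1,\ p+H_{12},\ p+H_{123},\ p+H_{1234},$ | 1, 2, 3, 4, 5, |
| | $b,\ q,\ q+H_1,\ q+H_4,\ q+H_{12},\ q+H_{14},$ | 12, 23, 34, 35, |
| | $q+H_{124},\ q+H_{1234},\ q+H_{12345},\ a,\ a+H_3,\ a+H_{35},$ | 123, 234, 235, 345, |
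| | $e,\ e+H_1,\ c,\ c+H_2,\ c+H_{12},\ c+H_{23},\ c+H_{123},\ c+H_{235},$ | 1234, 1235, 2345, 12345, |
| | $c+H_{1235},\ c+H_{1223},\ c+H_{12235},\ c+H_{122335},\ c+H_{1223345}$ | 23345, 123345, 1223345 |
| IV | $p,\ b,\ b+H_2,\ b+H_{233},\ b+H_{2233},\ b+H_{12233},$ | 1, 2, 3, |
| | $q,\ q+H_3,\ a,\ a+H_2,\ a+H_{12},$ | 12, 23, 123, |
| | $c,\ c+H_1,\ c+H_3,\ c+H_{13},\ c+H_{123},\ c+H_{1233}$ | 233, 1233, 12233 |

The norms in table 1 are the values of (10) at unit vectors. In practice one can simply scale the basic states to these norms, with any phases.

The CGCs of all lower states follow at once. As in [4], label states by lowering paths $I=i_1\dots i_s$, with $E_I=E_{-\alpha_{i_1}}\cdots E_{-\alpha_{i_s}}$. Define
$$\psi[I,J,L]=\langle E_Iv_{n\omega_1}\otimes E_Jv_\lambda\,|\,E_L\psi\rangle .$$
Write $\psi^k=\psi_{x_1}\cdots\psi_{x_f}$, with repetitions. The unit highest weight state is $v_\nu=\psi^k/\sqrt{N(k)}$, so the Leibniz rule gives

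$$
\langle E_Iv_{n\omega_1}\otimes E_Jv_\lambda\,|\,E_Lv_\nu\rangle=\sqrt{\frac{M(k_0)}{M(k)}}\;\sum\;\prod_{i=1}^f\psi_{x_i}[I_i,J_i,L_i]. \tag{11}
$$

The sum runs over all assignments of the entries of $I,J,L$ to the $f$ factors, keeping their order. Path states are not orthonormal in general. The same rule expresses their inner products through those of the fundamental irreps.

The input to (11) is a finite set of numbers. The non-trivial basic states with $n=1$ and fundamental $\lambda$ are tabulated in [3, 4, 6], and table 2 determines the others from them.

As an example, take $(n00000)\otimes(0000m0)$. Its components are $(p000rc)$, with $p=n-c-d$ and $r=m-c-d$. Writing $s=p+r$, we find

$$
N=\frac{p!\,r!\,c!\,d!\,(p+c+3)!\,(r+c+3)!\,(c+d+3)!}{n!\,m!\,(n+3)!\,(m+3)!\,(c+3)!}\cdot
\frac{(s+c+5)!\,(s+c+d+8)!\,(s+2c+d+11)!}{(s+5)!\,(s+c+8)!\,(s+2c+11)!}. \tag{12}
$$

For $n=m=1$ this gives $1$, $6$ and $27$, matching the denominators $\sqrt6$ and $\sqrt{27}$ in [4]. For $d=n=m$ it gives
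$$\frac{3!\,(n+8)!\,(n+11)!}{8!\,11!\,n!\,(n+3)!},$$
which is Weyl's formula for $\dim V(n\omega_1)$, as it must be for the singlet.

We now derive (10). The plan is to show that $N/M$, suitably rescaled, is invariant under $W$ and under a unit shift of $p$. These two symmetries connect all components of a product.

**Properties of table 3.** Three facts can be read off tables 2 and 3. A prime on a product will restrict it to the functions that contain $p$.

(a) The set $\mathcal H$ consists of the functions $\langle\nu+\rho,\gamma^\vee\rangle$ for positive $\gamma\in\Phi$. Hence $s_j$ permutes its members other than $H_j$.

(b) The reflection $s_j$ permutes the members of $\Theta$ other than the exponents contracted in relation $j$. Every member of $\Theta$ is a $W$-transform of a single exponent. To check this, note that $s_j$ adds to $\theta$ the multiple of $H_j$ given by the linear part of $\theta$ at $\delta_j$. The only identities needed are
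$$a+H_5=c+H_3=e+H_1$$
in series I, and
$$d+H_5=p+H_1,\qquad b+H_3=q+H_1,\qquad e+H_4=c+H_2$$
in series II and III.

(c) Wherever $p$ occurs its coefficient is 1. The members of $\Theta$ containing $p$ have distinct linear parts. At $k=0$, the numbers $h+1$ for the members of $\mathcal H$ containing $p$ are

- I: 2, 5, 5, 6, 8, 9, 9, 12;
- II: 2, 3, 5, 5, 6, 7, 8, 8, 9, 11;
- III: 3, 5, 6, 6, 7, 8, 9, 9, 11, 12;
- IV: 2, 5, 7, 9, 12.

The corresponding numbers $\theta+1$ are the same, together with 1 and 4.

**Step 1: reflection symmetry.** For complex exponents define
$$Z(k)=\int_{K\times K}\prod_x|\psi_x|^{2x}.$$
This is an integral over $X$ of powers of norms of holomorphic sections. By resolution of singularities it extends to a meromorphic function of $k$ [19]. It converges exactly when finitely many inequalities

$$
\mu_0+\sum_x\mu_x\,\mathrm{Re}\,x>0 \tag{13}
$$

hold, one for each divisor of the resolution. Here $\mu_x\ge0$ is the order of vanishing of $\psi_x$ and $\mu_0\ge1$. A divisor already present in $X$ has $\mu_0=1$.

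Equation (2) and Weyl's dimension polynomials now extend $N(k)$ meromorphically. Put

$$
Q(k)=n!\,(n+3)!\,\frac{N(k)}{M(k)} .
$$

Fix a relation $j$ with contracted exponents $x,y$. Averaging the integrand over $SU(\ell+1)$ and using (5), we get

$$
\frac{H_j!}{x!\,y!}\,Z(k)=\ell!\int_{K\times K}A(x,y)\prod_{z\ne x,y}|\psi_z|^{2z}. \tag{14}
$$

The vectors $v,w$ are bounded on $K\times K$. Hence $|v|$, $|w|$ and $\sqrt{1-t}$ are bounded below by a constant times $|v\cdot w|$. For $(x,y)$ in any bounded complex set, (6) then bounds $|A|$ by a constant times a fixed negative power of $|v\cdot w|$.

Since $v\cdot w$ is a monomial in the $\psi_z$, the right side of (14) is holomorphic for such $(x,y)$ once all $\mathrm{Re}\,z$ are large. It therefore represents the continuation of the left side there. By (7) and table 2, its integrand is unchanged under (4). For the last row of table 2 the same argument applies to $H_3!\,Z/a!$, using (8) and (9).

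By (a) and (b), $H_j!\,M/(x!\,y!)$ is also invariant under $s_j$, with $a!$ replacing $x!\,y!$ in the last row. Thus $Q$ is invariant under $W$.

**Step 2: the shift in $p$ is rational.** Let $e_p$ be the unit vector in the $p$ direction, and put
$$B(k)=N(k+e_p)/N(k).$$
We use Casimir projectors in the manner of [20]. For non-negative integer $k$, consider
$$\chi=v_{\omega_1}\otimes\psi^k\in\mathbf{27}\otimes V(n\omega_1)\otimes V(\lambda).$$
Let $\Pi$ project the first two factors onto $V((n+1)\omega_1)$. Then $\Pi\chi=\psi^{k+e_p}$, and

$$
B(k)=\frac{\langle\chi|\Pi\chi\rangle}{\langle\chi|\chi\rangle}\in(0,1].
$$

The other components of the first two factors have highest weights $(n-1)\omega_1+\omega_2$ and $(n-1)\omega_1+\omega_5$. On them, the split Casimir operator $\sum_AT_A\otimes T_A$ lies below its top eigenvalue by $n+1$ and $2(n+4)$. Hence $(n+1)(n+4)\Pi$ is a fixed polynomial in $n$ and this operator.

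The state $\Pi\chi$ is a highest weight state of weight $\nu+\omega_1$. It can have a part in $\mathbf{27}\otimes V(\nu+\beta)$ only if $\omega_1-\beta$ is a weight of the $\mathbf{27}$. Moreover $\beta$ must lie in the lattice spanned by the $\sigma_j$, because the $\delta_j$ are a basis. Let $\beta$ run over the non-zero vectors meeting both conditions.

The part with $\beta=0$ is $B(k)\chi$, since $V(\nu)$ occurs only once. Let $\hat C$ be the Casimir operator of the last two factors, with eigenvalues $C(\nu)=\langle\nu,\nu+2\rho\rangle$. Then

$$
\prod_\beta\big[\hat C-C(\nu+\beta)\big]\,\Pi\chi=B(k)\prod_\beta\big[C(\nu)-C(\nu+\beta)\big]\,\chi .
$$

Multiply by $(n+1)(n+4)$ and take the coefficient of $v_{\omega_1}$. The left side becomes a differential operator of fixed order, with coefficients polynomial in $k$, applied to $\psi^k$. Divide by $\psi^k$ and evaluate at a point where no basic state vanishes. It follows that

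$$
(n+1)(n+4)\,B(k)\prod_\beta\big[2\langle\nu+\rho,\beta\rangle+\langle\beta,\beta\rangle\big]\quad\text{is a polynomial in }k. \tag{15}
$$

For $\mathrm{Re}\,k\ge0$, the function $N$ has exponential type and grows at most polynomially in imaginary directions. After clearing denominators, Carlson's theorem extends (15) to complex $k$.

**Step 3: the denominator.** Define

$$
P(k)=(n+1)(n+4)\,B(k)\,{\prod_h}'(h+1)=\frac{Q(k+e_p)}{Q(k)}\,{\prod_\theta}'(\theta+1). \tag{16}
$$

We show that $P$ is a polynomial. Each $\beta$ in (15) satisfies $\langle\beta,\beta\rangle=2\langle\omega_1,\beta\rangle\in\{2,4\}$. If $\beta\in\Phi$, its factor in (15) is proportional to $h+1$ with $h=\langle\nu+\rho,\beta^\vee\rangle$. This $h$ contains $p$, so the factor is present in (16).

In the $C_3$ lattice, every vector of these two lengths is a root. In the $A_5$ and $D_5$ lattices, the remaining vectors have squared length 4, and each is $W$-conjugate to a difference $\sigma_i-\sigma_j$ of orthogonal simple roots.

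For any real constant, the hyperplane $H_i-H_j=\text{const}$ contains points where all exponents are positive. At these points $Q$ is finite and non-zero. By step 1, $Q$ has neither a zero nor a pole along any real level hyperplane of $\langle\nu+\rho,\beta\rangle$. The second form of (16) shows that $P$ has no pole there.

Thus $P$ is a polynomial. Since $0<B\le1$ at non-negative integer points, its degree exceeds the number of factors in $\prod'_h$ by at most two. By (c), this bound equals the number of factors in $\prod'_\theta$.

**Step 4: the numerator.** Fix an exponent $x$. Some component of the divisor $\psi_x=0$ in $X$ lies in the zero set of no other basic state. Otherwise $\psi_x$ would divide a monomial in the others, and the quotient would be a highest weight state outside the list (3).

Take the other exponents real and large. By (13), $Z$ then converges for $x>-\epsilon_x$ and diverges at $x=-\epsilon_x$, for a constant $0<\epsilon_x\le1$. By monotone convergence it becomes unbounded as $x$ decreases to this value.

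In this region, and for $-1\le x\le1$, every factorial in $Q$ except $x!$ has a positive argument. So $Q/(x+1)$ has a pole along $x=-\epsilon_x$, while $Q$ has none along $x=1-\epsilon_x$.

By (b) and step 1, the same holds with $x$ replaced by any $\theta\in\Theta$, for some $0<\epsilon_\theta\le1$. If $\theta$ contains $p$, equation (16) shows that $P$ vanishes on $\theta=-\epsilon_\theta$. These hyperplanes are distinct by (c). The degree bound now forces

$$
P(k)=\text{const}\cdot{\prod_\theta}'(\theta+\epsilon_\theta).
$$

On the ray $k=pe_p$ we have $B=1$, so (c) gives $P=\prod'_\theta(\theta+1)$ there. Comparing the two leading powers of $p$ shows that the constant is 1 and that $\sum'_\theta(1-\epsilon_\theta)=0$. Every $\epsilon_\theta$ therefore equals 1, and

$$
B(k)=\frac{\prod'_\theta(\theta+1)}{(n+1)(n+4)\prod'_h(h+1)},\qquad Q(k+e_p)=Q(k). \tag{17}
$$

**Step 5: conclusion.** If $\tau$ is a period of $Q$, then by step 1 so is $\dot H_j(\tau)\,\delta_j$, where $\dot H_j$ is the linear part of $H_j$. The period $e_p$ thus yields the $\delta_j$ whose $H_j$ contains $p$.

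In series I–III, $\dot H_j(\delta_i)=1$ for adjacent nodes of the connected diagram of $\Phi$. In series IV, $\dot H_2(\delta_1)=\dot H_3(\delta_2)=1$. Hence every $\delta_j$ is a period.

Since $k-k_0$ is an integer combination of the $\delta_j$, we have $Q(k)=Q(k_0)$. Finally, $\psi^{k_0}=v_{n\omega_1}\otimes v_\lambda$ has unit norm. This proves (10).

## 4 Application to model building: couplings to an $SO(10)$ singlet

The roots $\alpha_2,\dots,\alpha_6$ generate an $SO(10)$ subgroup, conjugate to the one used in [4]. The highest weight state of $(n00000)$ is a singlet of this subgroup.

Consider a cubic operator coupling fields $\phi\in V(n\omega_1)$ and $\Psi\in V(\lambda)$ to the conjugate of $\Xi\in V(\nu)$. Normalize it as $\langle\Xi|\phi\otimes\Psi\rangle$, with $V(\nu)$ embedded isometrically. Give $\phi$ a unit expectation value along the singlet. The $SO(10)$ multiplet containing the highest weight of $\Xi$ then pairs with a multiplet of $\Psi$. We show that the coefficient $\mathcal C$ of this term satisfies

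$$
|\mathcal C|^2=n!\,(n+3)!\;\frac{\prod'_h h(k)!}{\prod'_\theta\theta(k)!}. \tag{18}
$$

Write $\psi^k=v_{n\omega_1}\otimes u+\dots$, where the omitted terms have lower weight in the first factor. The state $u$ is a non-zero $SO(10)$ highest weight state and does not depend on $p$. By $SO(10)$ covariance, $|\mathcal C|^2=\Vert u\Vert^2/N(k)$ throughout the multiplet.

As $p\to\infty$, the probability measure $\dim V(p\omega_1)\,|\psi_p|^{2p}dg$ concentrates on the subgroup preserving the line of $v_{\omega_1}$. Since $\dim V(n\omega_1)/\dim V(p\omega_1)\to1$, equation (2) gives $N(k)\to\Vert u\Vert^2$. Hence $|\mathcal C|^2\to1$.

By (17), the two sides of (18) agree up to a factor independent of $p$. The right side has equally many factorials above and below, so it is asymptotic to a power of $p$ with coefficient 1. That power must be zero and the factor must be 1, which proves (18).

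Table 4 gives the values for $\phi$ in $(200000)=\overline{\mathbf{351}}{}'$. Neither product appears in the tables of [3–6].

**Table 4.** Singlet couplings in $(200000)\otimes V(\lambda)$.

| $\lambda$ | $\nu$ | State | Dimension of the $SO(10)$ multiplet | $\lvert\mathcal C\rvert^2$ |
|---|---|---|---|---|
| (000020) | (200020) | $\psi_p^2\psi_r^2$ | 54 | 1 |
| | (100011) | $\psi_p\psi_r\psi_c$ | 144 | 1/4 |
| | (000002) | $\psi_c^2$ | 126 | 1/21 |
| | (100010) | $\psi_p\psi_r\psi_d$ | 10 | 5/77 |
| | (000001) | $\psi_c\psi_d$ | 16 | 1/84 |
| | (000000) | $\psi_d^2$ | 1 | 1/351 |
| (000001) | (200001) | $\psi_p^2\psi_q$ | 16 | 1 |
| | (100100) | $\psi_p\psi_a$ | 45 | 1/3 |
| | (200000) | $\psi_p\psi_b$ | 1 | 1/7 |
| | (010000) | $\psi_c$ | 16 | 1/16 |

Equation (18) does not depend on the scaling of the basic states, so it allows independent checks. For $(110000)$ in $(200000)\otimes(100000)$ it gives $2/3$, in agreement with eq. (15) of [6].

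For $\psi_p^{n-1}\psi_b$ in series IV it gives $n/(n+12)$. This coupling is the action of the generators on $V(n\omega_1)$. The Wigner–Eckart theorem therefore requires the value $\langle n\omega_1,n\omega_1\rangle/C(n\omega_1)$, which is again $n/(n+12)$.

## 5 Summary

We have determined the norm of every highest weight state in the four multiplicity-free series of $E_6$. Equations (10) and (11) express the normalized CGCs of these infinitely many products, for states given by arbitrary lowering paths, through a fixed list of basic states. Equation (18) gives the singlet couplings of the highest $SO(10)$ multiplets with no summation. We have not chosen orthonormal bases for degenerate weights, and products outside the series (1), such as $\mathbf{78}\otimes\mathbf{78}$, are not covered.
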